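\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vp}{\varphi}
\newcommand{\Spin}{\mathrm{Spin}(7)}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title[The Hull--Strominger system and exceptional holonomy]{The Hull--Strominger system on compact manifolds of exceptional holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hull--Strominger system in dimensions seven and eight. We prove that a compact manifold of holonomy $G_2$ or $\Spin$, with an unobstructed instanton whose anomaly class vanishes, deforms to an exact solution for every small slope parameter $\alpha$. In dimension seven we compute the scalar torsion to second order in $\alpha$. We also obtain solutions with non-closed torsion on two of Joyce's manifolds.
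\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold of dimension $n=7$ or $8$, and let $\Omega$ be a $G$-structure on $M$, where $G=G_2$ or $\Spin$ respectively. We write $\pi_d$ for the projection of forms onto the $d$-dimensional irreducible summand. When $n=7$, $\Omega=\vp$ is a positive $3$-form. We put $\psi=*\vp$ and $\tau_0=\frac17(d\vp,\psi)$, and we require that $d\psi=\theta\wedge\psi$ for a $1$-form $\theta$. When $n=8$, $\Omega=\Phi$ is a Cayley $4$-form, and $\theta$ is defined by $\pi_8d\Phi=\theta\wedge\Phi$. By \cite{FI,Iv}, there is a unique $G$-connection with skew-symmetric torsion. Up to a sign convention, its torsion is
\begin{equation}\label{H}
H=\begin{cases}\frac76\tau_0\vp-*(d\vp-\theta\wedge\vp),& n=7,\\[1mm]
*(d\Phi-\frac76\theta\wedge\Phi),& n=8.\end{cases}
\end{equation}

Let $P\to M$ be a principal bundle with compact structure group, and let $q$ be an invariant symmetric bilinear form on its Lie algebra. For a connection $A$, put $\rho(A)=q(F_A\wedge F_A)$. The Hull--Strominger system, also called the heterotic system, is the following system for $\Omega$, $A$ and a function $f$ (cf. \cite{GMW,OLS,CGT}):
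\begin{equation}\label{system}
\theta=4\,df,\qquad \pi_7F_A=0,\qquad dH=\alpha\,\rho(A).
\end{equation}
Here $\alpha$ is the slope parameter, and $f$ is a multiple of the dilaton. A connection with $\pi_7F_A=0$ is called an instanton. In string theory, $P$ is the product of a gauge bundle and the frame bundle, and $q$ is a difference of trace forms. When $n=7$, the function $\tau_0$ is constant for any solution. It vanishes for Minkowski compactifications and is non-zero for anti-de Sitter ones. If $\alpha\ne0$, a necessary condition for solvability is
\begin{equation}\label{anomaly}
[\rho(A)]=0\quad\text{in }H^4(M,\R).
\end{equation}

In dimension six, Fu and Yau \cite{FY} solved the system on torus bundles over $K3$ surfaces by reducing it to a scalar equation. Chu, Huang and Zhu \cite{CHZ} solved that equation at large radius on astheno-K\"ahler manifolds. On Calabi--Yau threefolds, the large radius expansion of Witten and Witten \cite{WW} was turned into existence theorems by Li--Yau \cite{LY}, Andreas--Garcia-Fernandez \cite{AG} and Collins--Picard--Yau \cite{CPY}; see also \cite{Wu}.

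Much less is known in dimensions seven and eight. Compact solutions with $H\neq0$ have been found on nilmanifolds \cite{FIUV}, on homogeneous $3$-Sasakian manifolds \cite{OG}, and on torus bundles over $K3$ surfaces \cite{CGT} and $K3$ orbifolds \cite{FGM}. Approximate solutions on contact Calabi--Yau manifolds are given in \cite{LS}. These constructions all use a continuous symmetry. Near a metric of holonomy $G_2$, the expansion in $\alpha$ has been studied formally \cite{OLS}, and a flow for the case $\alpha=0$ was introduced in \cite{GMPS}. To our knowledge, it has remained open whether a manifold of exceptional holonomy can be deformed to an exact solution with $H\ne0$.

In this paper we answer this question. Let $\Omega_0$ be torsion-free and let $A_0$ be an instanton for $\Omega_0$. Its deformation space is
\[
\cH^1=\{a\in\Gamma(\Lambda^1\otimes\ad P)\mid \pi_7d_{A_0}a=0,\ d_{A_0}^*a=0\}.
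\]
Its obstruction space $\cH^2$ is $\cH^1$ when $n=7$, and is the kernel of $d_{A_0}^*$ on $\Gamma(\Lambda^2_7\otimes\ad P)$ when $n=8$. The instantons near $A_0$ in Coulomb gauge are the zeros of a Kuranishi map from a neighbourhood of $0\in\cH^1$ to $\cH^2$. We show that the equations for $\Omega$ and $f$ add no further obstruction.

\begin{theorem}\label{main}
Let $(M,\Omega_0)$ be a compact manifold with holonomy $G_2$ or $\Spin$, and let $A_0$ be an instanton satisfying \eqref{anomaly}. Then there are a family $(\Omega,f,A)_{y,\alpha}$ and a map $\mathfrak o(y,\alpha)\in\cH^2$, depending smoothly on $(y,\alpha)$ near $0\in\cH^1\times\R$, such that
\begin{enumerate}
\item[(i)] $(\Omega,f,A)_{0,0}=(\Omega_0,0,A_0)$, and $\mathfrak o(\cdot,0)$ is the Kuranishi map of $A_0$;
\item[(ii)] if $\mathfrak o(y,\alpha)=0$, then $(\Omega,f,A)_{y,\alpha}$ is a smooth solution of \eqref{system}.
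\end{enumerate}
In particular, \eqref{system} has a smooth solution near $(\Omega_0,0,A_0)$ for every small $\alpha$ if $\cH^2=0$. The same holds if $n=7$ and $0$ is an isolated zero of the Kuranishi map with non-zero degree.
\end{theorem}

Smooth dependence on parameters always refers to the $C^{3,\mu}$ topology for $(\Omega,f)$ and the $C^{2,\mu}$ topology for $A$, with $\mu\in(0,1)$ fixed. Multiplying all lengths by $R$ multiplies $H$ by $R^2$. So, under the same hypotheses, the theorem gives solutions for any fixed $\alpha$ at all sufficiently large radii.

As in \cite[Section 4]{CHZ}, the radius is taken large, so that the terms containing $\alpha$ are of lower order. Our linear analysis has a parallel in that paper, where the linearized operator is inverted by examining its adjoint. A closedness condition on the background form leaves only the constants in the cokernel. The source is orthogonal to the constants, and the one-dimensional kernel is removed by normalizing the dilaton. Here the parallel form $\Omega_0$ is analogous to the astheno-K\"ahler form, and a Dirac operator to the scalar operator (Lemma \ref{decomposition} and Proposition \ref{linear8}).

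The new difficulty is that \eqref{system} is overdetermined. In dimension six one can fix the complex structure, and then both sides of the last equation are of type $(2,2)$. Here the type decomposition moves with the unknown $\Omega$, and the linearization of $\Omega\mapsto dH$ does not reach every exact $4$-form. In the spirit of DeTurck's trick, we add an auxiliary term which makes the linearization invertible. We then use a nonlinear identity for $\pi_7dH$ to prove that this term vanishes.

In dimension seven, the constant $\tau_0$ cannot be prescribed. Let $\cG$ be the Green operator of the Hodge Laplacian $\Delta=dd^*+d^*d$ of $\vp_0$.

\begin{theorem}\label{expansion}
Let $(M,\vp_0)$ have holonomy $G_2$. Let $(\vp_\alpha,f_\alpha,A_\alpha)$ be any family of solutions of \eqref{system} which is smooth in $\alpha$ and equals $(\vp_0,0,A_0)$ at $\alpha=0$. Put $\rho_0=\rho(A_0)$. Then $4\Delta f_\alpha=\alpha(\rho_0,\psi_0)+O(\alpha^2)$, and
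\[
\tau_0=\kappa\,\alpha^2+O(\alpha^3),\qquad 
\kappa=\frac{1}{7\,\mathrm{Vol}(M,\vp_0)}\int_M *\cG\rho_0\wedge d{*\cG\rho_0}.
\]
In particular, $\kappa=0$ is necessary for such a family to consist of Minkowski solutions.
\end{theorem}

Finally, we apply Theorem \ref{main} to two simply connected manifolds.

\begin{theorem}\label{examples}
Let $M$ be Joyce's resolution of $T^7/\Z_2^3$ or of $T^8/\Z_2^4$ \cite[\S12.2, \S14.2]{Jo}. There is a principal $T^2$-bundle over $M$, with $q$ of signature $(1,1)$, such that for every small $\alpha\ne0$ the system \eqref{system} has a smooth solution with $dH\not\equiv0$ and with no Killing vector fields. When $n=7$, the solution can be chosen with $\tau_0=0$.
\end{theorem}

\begin{remark}
The bundle in Theorem \ref{examples} does not involve $TM$. Theorem \ref{main} does apply when one factor of $A_0$ is the Levi-Civita connection, but we do not know whether $\mathfrak o$ then has zeros for $\alpha\neq0$ in general. We also do not know an example with $\kappa\ne0$. Non-abelian instantons with $\cH^2=0$ on manifolds of holonomy $G_2$ are constructed in \cite{Wa}.
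\end{remark}

Section 2 contains the identity for $\pi_7dH$. Sections 3 and 4 treat the linearized operator in dimensions seven and eight. Theorems \ref{main}, \ref{expansion} and \ref{examples} are proved in Sections 5, 6 and 7.

\section{An identity for the torsion}

We use the following decompositions \cite[Chapter 10]{Jo}. For $G_2$,
\[
\Lambda^2=\Lambda^2_7\oplus\mathfrak g,\qquad \Lambda^3\cong\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27},\qquad \Lambda^4_7=\Lambda^1\wedge\vp,
\]
and a $2$-form $\beta$ lies in the Lie algebra $\mathfrak g$ of $G$ exactly when $\beta\wedge\psi=0$. For $\Spin$,
\[
\Lambda^2=\Lambda^2_7\oplus\mathfrak g,\qquad \Lambda^3\cong\Lambda^5=\Lambda^5_8\oplus\Lambda^5_{48},\qquad
\Lambda^4=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}\oplus\Lambda^4_{35},
\]
where $\Lambda^4_{35}$ is the bundle of anti-self-dual forms.

Forms of the next lemma appear among the integrability conditions for \eqref{system} (cf. \cite{GMW,Iv,SGLS}). We need it without assuming the last equation of \eqref{system}, so we give a proof.

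\begin{lemma}\label{identity}
Let $\Omega$ be of class $C^3$.
\begin{enumerate}
\item[(i)] If $A$ is an instanton for $\Omega$, then $\pi_7\rho(A)=0$.
\item[(ii)] Suppose that $\theta=4df$. If $n=8$, then $\pi_7dH=0$. If $n=7$, then $\pi_7dH=c\,d\tau_0\wedge\vp$ for a universal constant $c\neq0$.
\end{enumerate}
In particular, $\tau_0$ is constant for every solution of \eqref{system} with $n=7$.
\end{lemma}

\begin{proof}
Let $S$ be the real spinor bundle if $n=7$, and the positive half-spinor bundle if $n=8$. Let $s$ be the unit section of $S$ defined by $\Omega$. The $4$-forms act on $S$ as all the trace-free symmetric endomorphisms. Hence $E\mapsto E\cdot s$ maps $\Lambda^4$ onto the irreducible bundle $S/\R s$ of rank $7$. By Schur's lemma,
\begin{equation}\label{schur}
E\cdot s\in\R s\quad\Longleftrightarrow\quad\pi_7E=0.
\end{equation}
For the same reason, when $n=7$ and $\beta$ is a $1$-form, $(\beta\wedge\vp)\cdot s$ is a fixed non-zero multiple of $\beta\cdot s$.

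If $\beta,\beta'\in\mathfrak g$, then $\beta\cdot s=\beta'\cdot s=0$. In the Clifford algebra we have $\beta\beta'+\beta'\beta=2\beta\wedge\beta'-2(\beta,\beta')$. So $(\beta\wedge\beta')\cdot s\in\R s$, and (i) follows from \eqref{schur}.

For (ii), fix the sign of $H$ so that the $G$-connection acts on spinors by $\nabla^H_Y=\nabla^g_Y+\frac14\iota_YH$. Then $\nabla^Hs=0$. Let $D=D^g+\frac14H$, where $D^g$ is the Riemannian Dirac operator. Bismut's formula \cite{Bi,AF} reads
\begin{equation}\label{bismut}
D^2=(\nabla^H)^*\nabla^H+\tfrac14dH+\tfrac14\mathrm{Scal}-\tfrac18|H|^2 .
\end{equation}
From $\nabla^Hs=0$ we get $Ds=-\frac12H\cdot s$. The summands $\Lambda^3_{27}$ and $\Lambda^3_{48}$ annihilate $s$, by Schur's lemma. By \eqref{H}, the rest of $H$ is a fixed multiple of $*(\theta\wedge\Omega)$, together with $\pm\frac16\tau_0\vp$ when $n=7$. Since $\vp\cdot s=\pm7s$, we obtain
\[
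Ds=c_1\,df\cdot s+\lambda s,
\]
where $c_1$ is a constant, $\lambda=\pm\frac7{12}\tau_0$ if $n=7$, and $\lambda=0$ if $n=8$.

Put $s'=e^{-c_1f}s$. Then $Ds'=\lambda s'$, and so $D^2s'=d\lambda\cdot s'+\lambda^2s'$. On the other hand, $(\nabla^H)^*\nabla^Hs'$ is a function times $s$. Thus \eqref{bismut} gives
\[
\tfrac14\,dH\cdot s\equiv d\lambda\cdot s\pmod{\R s}.
\]
Together with \eqref{schur}, this proves (ii).
\end{proof}

From now on, $*$, $d^*$, $\pi_d$ and all norms refer to $\Omega_0$, unless they carry the structure as an index. We identify vector fields with $1$-forms. We recall three standard facts about compact manifolds of holonomy $G$ (cf. \cite[\S3.5, Chapter 10]{Jo}).

(a) The operators $\Delta$ and $\cG$ commute with the bundle maps induced by $G$-equivariant linear maps. There are no non-zero harmonic forms in $\Lambda^1$, $\Lambda^2_7$ or $\Lambda^4_7$.

(b) The Lie derivative of a parallel form along $Y$ is given by the action of $\nabla Y\in\mathfrak{gl}(n)$. When $n=7$, put $\curl Y=*(dY\wedge\psi_0)$, which is coclosed. Then, for a constant $c_0\neq0$,
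\begin{equation}\label{lie}
\pi_1d\iota_Y\psi_0=-\tfrac47(d^*Y)\psi_0,\qquad \pi_7d\iota_Y\psi_0=c_0\curl Y\wedge\vp_0 .
\end{equation}
When $n=8$, the form $\pi_7d\iota_Y\Phi_0$ corresponds to $\pi_7dY$ under a parallel isomorphism $\Lambda^4_7\cong\Lambda^2_7$.

(c) Up to constant factors on the summands, the Dirac operator is
\begin{align*}
(v,Y)&\mapsto(d^*Y,\ dv+\curl Y)&&\text{on }\Lambda^0\oplus\Lambda^1,\quad n=7,\\
(v,b)&\mapsto dv+d^*b&&\text{on }\Lambda^0\oplus\Lambda^2_7,\quad n=8.
\end{align*}
Both operators are elliptic, and their kernels consist of the pairs $(v,0)$ with $v$ constant. The first is self-adjoint and the second is surjective.

We denote by $\cE^k$ the Banach space of exact $4$-forms of class $C^{k,\mu}$, and by $C_0^{k,\mu}$ the space of $C^{k,\mu}$ functions with zero integral.

\section{Linearized operator (I)}

In this section $n=7$. We first decompose exact $4$-forms.

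\begin{lemma}\label{decomposition}
Every $E\in\cE^k$ can be written uniquely as
\[
E=dv\wedge\vp_0+d\iota_Y\psi_0+\zeta,
\]
where $v\in C_0^{k+1,\mu}$, $Y$ is a $C^{k+1,\mu}$ vector field, and $\zeta\in\cE^k$ is a section of $\Lambda^4_{27}$.
\end{lemma}

\begin{proof}
Write $\pi_1E=e\,\psi_0$ and $\pi_7E=\beta\wedge\vp_0$. By \eqref{lie}, we must solve
\[
-\tfrac47d^*Y=e,\qquad dv+c_0\curl Y=\beta.
\]
By (c), the cokernel of this system consists of the constants in the first equation. Since $E$ is exact and $d\vp_0=0$, we have $\int_ME\wedge\vp_0=0$, so $e$ has zero integral. Hence there is a solution $(v,Y)$, and it is unique once $v$ is normalized. The remainder $\zeta$ is exact and lies in $\Lambda^4_{27}$.
\end{proof}

Let $\mathcal B$ be the Banach space of quadruples $U=(u,\zeta,f,X)$, where $u\in C_0^{4,\mu}$, $\zeta\in\cE^3$ is a section of $\Lambda^4_{27}$, $f\in C_0^{3,\mu}$, and $X$ is a coclosed $C^{2,\mu}$ vector field. For small $U$, the closed form
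\[
\hat\psi=\psi_0+du\wedge\vp_0+\zeta
\]
is the $4$-form of a unique $G_2$-structure $\hat\vp$ near $\vp_0$. We set $\vp=e^{3f}\hat\vp$. Then $\psi=e^{4f}\hat\psi$, so $d\psi=4df\wedge\psi$ and the first equation of \eqref{system} holds. With $H$ given by \eqref{H}, define
\[
\cN(U)=dH-d\iota_X\psi_0\in\cE^1 .
\]
This map is smooth near $0$, and $\cN(0)=0$. The term containing $X$ is the auxiliary one.

\begin{proposition}\label{linear7}
The derivative of $\cN$ at $0$ is
\begin{equation}\label{L7}
D\cN(U)=-\tfrac13\,d\Delta u\wedge\vp_0-d\iota_{\nabla f+X}\psi_0+\Delta\zeta .
\end{equation}
It is an isomorphism from $\mathcal B$ to $\cE^1$.
\end{proposition}

\begin{proof}
By \cite[Proposition 10.3.5]{Jo}, a variation $\chi$ of $\hat\psi$ induces the variation
\begin{equation}\label{J}
\chi'=*\big(\tfrac34\pi_1\chi+\pi_7\chi-\pi_{27}\chi\big)
\end{equation}
of $\hat\vp$. Since $*(df\wedge\vp_0)=-\iota_{\nabla f}\psi_0$, the variation of $H$ is
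\begin{equation}\label{Hdot}
\dot H=\tfrac16(d\chi',\psi_0)\vp_0-*d\chi'-\iota_{\nabla f}\psi_0 .
\end{equation}
The last term gives the term containing $f$ in \eqref{L7}. For the other terms, note that $d^*=*d*$ on $4$-forms.

If $\chi=\zeta$, then $\chi'=-*\zeta$ and $\chi'\wedge\vp_0=0$. Hence $d\chi'\wedge\vp_0=0$, and $\dot H=d^*\zeta$. Since $\zeta$ is closed, $d\dot H=\Delta\zeta$.

If $\chi=d(u\vp_0)$, then $\chi'=*\chi$. From $|\beta\wedge\vp_0|^2=4|\beta|^2$ and integration by parts we get $(d\chi',\psi_0)=(d^*\chi,\vp_0)=4\Delta u$. So $\dot H=\frac23(\Delta u)\vp_0-d^*\chi$. By (a), $dd^*\chi=d\Delta u\wedge\vp_0$. Therefore $d\dot H=-\frac13d\Delta u\wedge\vp_0$. This proves \eqref{L7}.

The three terms of \eqref{L7} lie in the three summands of Lemma \ref{decomposition}. The map $u\mapsto\Delta u$ is an isomorphism $C_0^{4,\mu}\to C_0^{2,\mu}$. Every $C^{2,\mu}$ vector field is uniquely of the form $\nabla f+X$. By (a), $\Delta$ is invertible on exact sections of $\Lambda^4_{27}$. Hence $D\cN$ is an isomorphism.
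\end{proof}

Next we remove the auxiliary term.

\begin{lemma}\label{remove7}
Let $U\in\mathcal B$ be sufficiently small. Suppose that $A$ is an instanton for $\vp$ and that $\cN(U)=\alpha\rho(A)$. Then $X=0$.
\end{lemma}

\begin{proof}
Let $E=d\iota_X\psi_0=dH-\alpha\rho(A)$. By Lemma \ref{identity}, $\pi_7^{\vp}E=c\,d\tau_0\wedge\vp$. Put $\delta=\|\vp-\vp_0\|_{C^0}$. Replacing $\vp$ by $\vp_0$ in this identity and using \eqref{lie}, we obtain
\[
|c_0\curl X-c\,d\tau_0|\le C\delta\,(|\nabla X|+|d\tau_0|).
\]
The forms $\curl X$ and $d\tau_0$ are $L^2$-orthogonal. Since $d^*X=0$, (c) gives $\|X\|_{W^{1,2}}\le C\|\curl X\|_{L^2}$. Thus
\[
\|X\|_{W^{1,2}}+\|d\tau_0\|_{L^2}\le C\delta\,(\|X\|_{W^{1,2}}+\|d\tau_0\|_{L^2}),
\]
where $C$ depends only on $(M,\vp_0)$. When $C\delta<1$, both terms vanish.
\end{proof}

\section{Linearized operator (II)}

In this section $n=8$. The Cayley forms make up a fibre subbundle of $\Lambda^4$, whose vertical tangent space at $\Phi_0$ is $\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{35}$ \cite[\S10.5]{Jo}. We parametrize the Cayley forms near $\Phi_0$ by a smooth fibrewise map $\Theta(\chi)=\Phi_0+\chi+O(|\chi|^2)$ on this space.

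Let $\mathcal B$ be the Banach space of triples $U=(\zeta,\eta,f)$ of class $C^{3,\mu}$, where $\zeta$ is a section of $\Lambda^4_{35}$ orthogonal to the harmonic forms, $\eta$ is a section of $\Lambda^4_7$, and $f\in C_0^{3,\mu}$. For small $U$, set
\[
\Phi=\Theta\big(\zeta+\eta+\tfrac{14}3f\Phi_0\big),\qquad 
\tilde H=*_\Phi\big(d\Phi-\tfrac{14}3df\wedge\Phi\big).
\]
By \eqref{H}, $\tilde H=H$ whenever $\theta=4df$. Define
\[
\cN(U)=\big(\theta-4df,\ \ d\tilde H-d*d\eta\big)\in C^{2,\mu}(\Lambda^1)\oplus\cE^1 .
\]
Here the auxiliary term is $d*d\eta$. For a $4$-form $\chi$, define the $1$-form $\vartheta(\chi)$ by $\vartheta(\chi)\wedge\Phi_0=\pi_8d\chi$.

\begin{proposition}\label{linear8}
The derivative of $\cN$ at $0$ is
\begin{equation}\label{L8}
D\cN(U)=\big(\tfrac23df+\vartheta(\eta)+\vartheta(\zeta),\ \ dd^*\zeta\big).
\end{equation}
It is an isomorphism from $\mathcal B$ to $C^{2,\mu}(\Lambda^1)\oplus\cE^1$.
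\end{proposition}

\begin{proof}
The variation of $\theta$ is $\vartheta(\zeta)+\vartheta(\eta)+\frac{14}3df$, and that of $\tilde H$ is $*d(\zeta+\eta)$. Since $d^*=-*d*$ and $*\zeta=-\zeta$, we have $*d\zeta=d^*\zeta$. This gives \eqref{L8}.

We first consider the second component. If $dd^*\zeta=0$, then $\zeta$ is coclosed and anti-self-dual, hence harmonic, hence zero. Given $E\in\cE^1$, the form $\cG E$ is exact, so $*\cG E$ is coexact. Thus $\zeta=\cG E-*\cG E$ is anti-self-dual, is orthogonal to the harmonic forms, and satisfies $dd^*\zeta=E$. So $\zeta\mapsto dd^*\zeta$ is an isomorphism onto $\cE^1$.

It remains to invert $(f,\eta)\mapsto\frac23df+\vartheta(\eta)$. For any vector field $Y$, Stokes' formula gives
\[
\int_M\big(\vartheta(\eta)\wedge\Phi_0,\,Y\wedge\Phi_0\big)
=\int_M d\eta\wedge*(Y\wedge\Phi_0)
=\pm\int_M\big(\eta,\,d\iota_Y\Phi_0\big).
\]
By (b), $\vartheta$ on $\Lambda^4_7$ is therefore a non-zero multiple of the adjoint of $Y\mapsto\pi_7dY$. That adjoint is $d^*$ on $\Lambda^2_7$. So our map is the Dirac operator in (c). It is surjective, and the normalization of $f$ removes its kernel.
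\end{proof}

\begin{lemma}\label{remove8}
Let $U\in\mathcal B$ be sufficiently small. Suppose that $A$ is an instanton for $\Phi$ and that $\cN(U)=(0,\alpha\rho(A))$. Then $\eta=0$.
\end{lemma}

\begin{proof}
We have $\theta=4df$, so $\tilde H=H$. Let $E=d*d\eta=dH-\alpha\rho(A)$. By Lemma \ref{identity}, $\pi_7^\Phi E=0$. Hence
\begin{equation}\label{small}
\|\pi_7E\|_{L^2}\le C\|\Phi-\Phi_0\|_{C^0}\|E\|_{L^2}.
\end{equation}
Since $\eta$ is self-dual, $E=-dd^*\eta$ and $*E=-d^*d\eta$. So the self-dual part of $E$ is $-\frac12\Delta\eta$, which lies in $\Lambda^4_7$ by (a). As $E$ is exact, $\int_ME\wedge E=0$, and its self-dual and anti-self-dual parts have the same norm. Therefore $\|\pi_7E\|^2_{L^2}=\frac12\|E\|^2_{L^2}$. For small $U$, \eqref{small} forces $E=0$. Then $\eta$ is harmonic, and it vanishes by (a).
\end{proof}

\section{Proof of Theorem \ref{main}}

We now couple $\cN$ to the instanton equation. Fix a positive definite invariant inner product on $\ad P$. Write
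\[
A=A_0+a,\qquad a=y+a',\qquad y\in\cH^1,\quad d_{A_0}^*a'=0,\quad a'\perp\cH^1,
\]
with $a'$ of class $C^{2,\mu}$. When $n=7$ we introduce, as usual (cf. \cite{Wa}), one more unknown: a $C^{2,\mu}$ section $\xi$ of $\ad P$ orthogonal to $\ker d_{A_0}$. When $n=8$, $\xi$ is omitted. Define
\[
\cI(U,a,\xi)=\begin{cases}*(F_A\wedge\hat\psi)+d_A\xi,& n=7,\\ \pi_7\pi_7^\Phi F_A,& n=8.\end{cases}
\]
This is a $C^{1,\mu}$ section of $\Lambda^1\otimes\ad P$ or of $\Lambda^2_7\otimes\ad P$. Let $\Pi$ be the $L^2$-projection onto $\cH^2$.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Construction of the family.} By \eqref{anomaly} and Chern--Weil theory, $\rho(A)\in\cE^1$ for every $A$ as above. Consider the equations
\begin{equation}\label{reduced}
\cN(U)=\alpha\rho(A),\qquad (1-\Pi)\,\cI(U,a,\xi)=0 .
\end{equation}
When $n=8$, we regard $\rho(A)$ as an element of the second summand. The unknowns are $(U,a',\xi)$ and the parameters are $(y,\alpha)$. The equations hold when all of these vanish.

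At this point the derivative with respect to the unknowns is block triangular, because the first equation does not involve $A$ when $\alpha=0$. Its first diagonal block is $D\cN$, which is invertible by Propositions \ref{linear7} and \ref{linear8}. The second block is
\[
(a',\xi)\mapsto *(d_{A_0}a'\wedge\psi_0)+d_{A_0}\xi\quad(n=7),\qquad a'\mapsto\pi_7d_{A_0}a'\quad(n=8).
\]
For $n=7$, the operator $(a,\xi)\mapsto(*(d_{A_0}a\wedge\psi_0)+d_{A_0}\xi,\ d_{A_0}^*a)$ is elliptic and self-adjoint, with kernel $\cH^1\oplus\ker d_{A_0}$. For $n=8$, the operators $d_{A_0}$ and $\pi_7d_{A_0}$ form an elliptic complex. In both cases, the second block is an isomorphism onto $(\cH^2)^\perp$.

By the implicit function theorem, \eqref{reduced} has a unique small solution for each small $(y,\alpha)$, and it depends smoothly on $(y,\alpha)$. This defines $(\Omega,f,A)_{y,\alpha}$. We set $\mathfrak o(y,\alpha)=\Pi\,\cI$, evaluated at this solution. When $\alpha=0$, the first equation gives $U=0$. The second is then the equation defining the Kuranishi map of $A_0$. This proves (i).

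\textbf{Removal of the auxiliary terms.} Suppose that $\mathfrak o(y,\alpha)=0$, so that $\cI=0$.

If $n=7$, then $d_A(F_A\wedge\hat\psi)=0$, by the Bianchi identity and $d\hat\psi=0$. Hence $d_A^*d_A\xi=0$, and integration by parts gives $d_A\xi=0$. So $F_A\wedge\psi=0$. If $n=8$, the projection $\pi_7$ is injective on $\Lambda^2_7(\Phi)$ for $\Phi$ near $\Phi_0$, so $\pi_7^\Phi F_A=0$.

In both cases $A$ is an instanton for $\Omega$. By Lemmas \ref{remove7} and \ref{remove8}, $X=0$ or $\eta=0$. The first equation of \eqref{reduced} now shows that $(\Omega,f,A)$ solves \eqref{system}.

\textbf{Regularity.} Put $V=(f,du,\zeta)$ if $n=7$, and $V=(f,\zeta)$ if $n=8$. For $n=7$, take the three type components of the equation $\cN(U)=\alpha\rho(A)$. For $n=8$, apply $d^*$ to its first component and $\pi_{35}$ to its second. By \eqref{L7} and \eqref{L8}, we obtain a system
\begin{equation}\label{elliptic}
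L_0V+Q_1(V)\nabla^2V+Q_2(V,\nabla V)=\alpha\,Q_3\big(\rho(A)\big),
\end{equation}
where the $Q_i$ are smooth fibrewise maps, $Q_1(0)=0$, and
\[
L_0V=\begin{cases}\big(\frac47\Delta f,\ -\frac13\Delta du,\ \Delta\zeta-\pi_{27}d\iota_{\nabla f}\psi_0\big),& n=7,\\[1mm]
\big(\frac23\Delta f+d^*\vartheta(\zeta),\ \frac12\Delta\zeta\big),& n=8.\end{cases}
\]
The operator $L_0$ is triangular, with non-zero multiples of $\Delta$ on the diagonal. So \eqref{elliptic} is elliptic when $V$ is small in $C^0$. Likewise, the equations $\cI=0$ and $d_{A_0}^*a=0$ form a first order elliptic system for $(a,\xi)$. Its coefficients depend on $V$ but not on the derivatives of $V$.

Suppose that $V\in C^{k,\mu}$ and $(a,\xi)\in C^{k-1,\mu}$, as we know for $k=3$. Schauder regularity for the first order system gives $(a,\xi)\in C^{k,\mu}$. Then $\rho(A)\in C^{k-1,\mu}$, and \eqref{elliptic} gives $V\in C^{k+1,\mu}$. By induction the solution is smooth. This proves (ii).

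\textbf{Existence.} If $\cH^2=0$, then $\mathfrak o\equiv0$ and we take $y=0$. In the other case, $\mathfrak o(\cdot,0)$ has non-zero degree on every sufficiently small ball about $0$ in $\cH^1$. On any such ball, $\mathfrak o(\cdot,\alpha)$ has the same degree for small $\alpha$, and so it has a zero.
\end{proof}

\section{Proof of Theorem \ref{expansion}}

\begin{proof}[Proof of Theorem \ref{expansion}]
Put $\hat\vp_\alpha=e^{-3f_\alpha}\vp_\alpha$. Its $4$-form $\hat\psi_\alpha=e^{-4f_\alpha}\psi_\alpha$ is closed. Let $\chi$, $\chi'$ and $\dot f$ be the derivatives of $\hat\psi_\alpha$, $\hat\vp_\alpha$ and $f_\alpha$ at $\alpha=0$. By the Hodge theorem and Lemma \ref{decomposition},
\[
\chi=h+d\iota_Y\psi_0+du\wedge\vp_0+\zeta,
\]
where $h$ is harmonic and $\zeta$ is an exact section of $\Lambda^4_{27}$. Under \eqref{J}, $h$ corresponds to a harmonic $3$-form, by (a), and the Lie derivative $d\iota_Y\psi_0$ corresponds to $d\iota_Y\vp_0$. These two forms are closed, so they do not contribute to \eqref{Hdot}. Differentiating $dH=\alpha\rho(A)$ and using the computation of Proposition \ref{linear7}, we get
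\[
\rho_0=-\tfrac13d\Delta u\wedge\vp_0-d\iota_{\nabla\dot f}\psi_0+\Delta\zeta .
\]
By Lemma \ref{identity}, $\pi_7\rho_0=0$. Since $\curl\nabla\dot f=0$, it follows from \eqref{lie} that $u=0$. The $\Lambda^4_1$ component gives $(\rho_0,\psi_0)=4\Delta\dot f$, which is the first assertion. By (a) we also have
\begin{equation}\label{Grho}
\cG\rho_0=\zeta-d\iota_{\nabla v}\psi_0,\qquad v=\cG\dot f .
\end{equation}

Now $\chi'$ is the sum of $-*\zeta$ and a closed form. Since $\tau_0$ is constant and $d\vp_0=0$,
\begin{align*}
7\tau_0\int_Me^{-6f_\alpha}\mathrm{vol}_{\vp_\alpha}
&=\int_M\hat\vp_\alpha\wedge d\hat\vp_\alpha
=\int_M(\hat\vp_\alpha-\vp_0)\wedge d(\hat\vp_\alpha-\vp_0)\\
&=\alpha^2B(\zeta,\zeta)+O(\alpha^3).
\end{align*}
Here $B(E,E')=\int_M*E\wedge d*E'=\int_M(E,d*E')$, which is symmetric by Stokes' formula.

It remains to replace $\zeta$ by $\cG\rho_0$. We have
\[
d*d\iota_{\nabla v}\psi_0=-dd^*d(v\vp_0)=-d\Delta v\wedge\vp_0,
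\]
and this form lies in $\Lambda^4_7$. Neither $\zeta$ nor $d\iota_{\nabla v}\psi_0$ has a $\Lambda^4_7$ component. So $d\iota_{\nabla v}\psi_0$ is $B$-orthogonal to both of them. By \eqref{Grho}, $B(\zeta,\zeta)=B(\cG\rho_0,\cG\rho_0)$, and the formula for $\tau_0$ follows.
\end{proof}

\section{Proof of Theorem \ref{examples}}

We need a lemma of linear algebra, and a criterion for the vanishing of $\tau_0$.

\begin{lemma}\label{four}
Let $F_1,\dots,F_4$ be non-zero elements of $\mathfrak g\subset\Lambda^2\R^n$. Then $F_j\wedge F_k\neq0$ for some $j\neq k$.
\end{lemma}

\begin{proof}
For $F\in\mathfrak g$ we have $F\wedge F\wedge\Omega=\pm|F|^2\mathrm{vol}$, with a sign independent of $F$. In particular $F_1$ has rank at least $4$. Suppose that all the mixed products vanish. Multiplication by a $2$-form of rank at least $6$ is injective on $2$-forms, so $F_1$ has rank $4$. Thus $F_1\in\Lambda^2W$ for a $4$-dimensional space $W$. The kernel of multiplication by $F_1$ on $2$-forms is contained in $\Lambda^2W$, so every $F_j$ lies in $\Lambda^2W$. The wedge product on $\Lambda^2W$ has signature $(3,3)$. But the $F_j$ are four orthogonal vectors whose squares are non-zero and of the same sign. This is a contradiction.
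\end{proof}

\begin{lemma}\label{symmetry}
In Theorem \ref{main}, let $n=7$ and $\cH^1=0$. Suppose that a diffeomorphism $\sigma$ satisfies $\sigma^*\vp_0=-\vp_0$ and lifts to an automorphism of $P$ preserving $A_0$. Then the solutions given by Theorem \ref{main} have $\tau_0=0$.
\end{lemma}

\begin{proof}
Replacing $\vp$ by $-\vp$ reverses the orientation and the sign of $\tau_0$. It preserves the metric, $\psi$ and $H$. Hence the equations \eqref{reduced} are invariant under
\[
(u,\zeta,f,X,a',\xi)\mapsto(-\sigma^*u,\ \sigma^*\zeta,\ \sigma^*f,\ \sigma^*X,\ \sigma^*a',\ -\sigma^*\xi),
\]
which replaces $\vp$ by $-\sigma^*\vp$. By uniqueness of the small solution, $\sigma^*\vp=-\vp$. So the constant $\tau_0$ equals its own negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $Z$ be the Eguchi--Hanson resolution of $\R^4/\pm1$. The singular set of $T^7/\Z_2^3$ consists of twelve disjoint tori $T^3$. That of $T^8/\Z_2^4$ has four components which are tori $T^4$. Near each such torus, $M$ is modelled on $T^{n-4}\times Z$ \cite[\S12.2, \S14.2]{Jo}. Choose four of these tori, and let $e_1,\dots,e_4\in H^2(M,\Z)$ be Poincar\'e dual to the exceptional sets $T^{n-4}\times S^2$. These sets are disjoint, so $e_je_k=0$ for $j\neq k$. Each $e_j$ is non-zero in real cohomology, since it has degree $-2$ on the corresponding sphere.

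Let $\Omega_0$ be Joyce's torsion-free structure, and let $F_j$ be the harmonic representative of $e_j$. By (a), $F_j$ takes values in $\mathfrak g$. By unique continuation, there is a point where all four $F_j$ are non-zero. Lemma \ref{four} then gives $j\neq k$ with $F_j\wedge F_k\not\equiv0$.

Let $P$ be the $T^2$-bundle with Chern classes $(e_j,e_k)$, and let $A_0$ be a connection with harmonic curvature. Take $q((x,y),(x,y))=2xy$. Then $A_0$ is an instanton, and $\rho(A_0)$ is a non-zero multiple of $F_j\wedge F_k$. This form is exact. Since $\ad P$ is trivial, (c) gives $\cH^1=\cH^2=0$. So Theorem \ref{main} gives a solution for every small $\alpha$, with
\[
dH=\alpha\rho(A_0)+O(\alpha^2).
\]
Hence $dH\not\equiv0$ for small $\alpha\ne0$. The metric of $\Omega_0$ is Ricci-flat and $b_1(M)=0$, so it has no Killing fields. Therefore Korn's inequality $\|Y\|_{W^{1,2}}\le C\|\mathcal L_Yg\|_{L^2}$ holds for this metric. It persists for all $C^1$-close metrics, which thus have no Killing fields either.

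Finally, let $n=7$. The group $\Z_2^3$ acts on $T^7=\R^7/\Z^7$ with generators
\begin{align*}
\gamma_1(x)&=(x_1,x_2,x_3,-x_4,-x_5,-x_6,-x_7),\\
\gamma_2(x)&=(x_1,-x_2,-x_3,x_4,x_5,\tfrac12-x_6,-x_7),\\
\gamma_3(x)&=(-x_1,x_2,-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7).
\end{align*}
Each generator accounts for four singular tori. We choose the four coming from $\gamma_1$.

The involution $\sigma(x)=-x$ commutes with the group and reverses the sign of the flat $3$-form. It preserves each fixed torus of $\gamma_1$, and it acts as $-1$ on the torus and on its normal space. The map $\sigma\gamma_1$ preserves each fixed torus of $\gamma_2$ and $\gamma_3$, and it acts on the normal space by $\mathrm{diag}(-1,-1,1,1)$. These normal maps preserve each of the three coordinate K\"ahler forms on $\R^4$ up to sign. So they lift to isometries of $Z$, if $Z$ is built from one of the coordinate complex structures.

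With this choice, $\sigma$ lifts to $M$ and reverses the sign of Joyce's approximate structure. His deformation to a torsion-free structure respects such involutions \cite[\S12.6]{Jo}, so $\sigma^*\vp_0=-\vp_0$. Near the four chosen exceptional sets, $\sigma$ acts on $T^3\times Z$ as $(-1,\mathrm{id})$. Hence $\sigma^*e_j=e_j$, and $\sigma^*F_j=F_j$ because $\sigma$ is an isometry. Since $b_1(M)=0$, connections on $P$ with the same curvature are gauge equivalent. So $\sigma$ lifts to an automorphism of $P$ preserving $A_0$, and Lemma \ref{symmetry} gives $\tau_0=0$.
\end{proof}

\end{document}
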